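# Strongly stable matchings in almost-linear time, with ties, quotas and intransitive preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cseh and Juhos showed that a strongly stable matching can be found, or shown not to exist, in $O(mn^2+m^2)$ time when one side has lists with ties and the other has arbitrary asymmetric preferences. Here $n$ is the number of agents and $m$ the number of acceptable pairs. Even with ties on both sides, the best known bound has been the $O(nm)$ of Kavitha, Mehlhorn, Michail and Paluch (2004). We give a deterministic algorithm with running time $m^{1+o(1)}+O(r)$, where $r$ is the number of pairwise comparisons listed explicitly in the input. This is almost linear in the input size. In particular, strong stability is decided in $m^{1+o(1)}$ time for stable marriage with ties and for hospitals/residents with ties.

## 1. Introduction

### The problem

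Let $G=(U\cup W,E)$ be a simple bipartite graph of men $U$ and women $W$, with $n$ vertices, $m$ edges and no isolated vertices. Each agent $v$ has an asymmetric relation $\succ_v$ on its incident edges, where $e\succ_v f$ means that $v$ strictly prefers $e$. Write $e\succeq_v f$ if $f\succ_v e$ fails. Write $e\sim_v f$ if neither edge is strictly preferred; in particular, $e\sim_v e$.

A *list with ties* is an ordered partition of the incident edges into *ties*, where $e\succ_v f$ exactly when $e$ lies in an earlier tie than $f$. Every man has a list with ties and quota 1. Each woman is of one of two kinds, which may be mixed in one instance.

* A *list woman* has a list with ties and an integer quota $q_w\ge1$. We may assume $q_w\le\deg(w)$.
* A *relation woman* has quota $q_w=1$ and an arbitrary asymmetric relation, possibly intransitive or cyclic. It is given by listing all pairs $e\succ_w f$.

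Let $r$ be the total number of pairs listed by relation women. Then $r\le\sum_w\binom{\deg w}{2}\le nm$, and the input has size $\Theta(m+r)$.

A *matching* is an edge set $M$ that respects the quotas, and $M(v)$ denotes its edges at $v$. Let $e\notin M$ be an edge at $v$.

* The agent $v$ *weakly wants* $e$ if $v$ is below quota or $e\succeq_v f$ for some $f\in M(v)$.
* The agent $v$ *strictly wants* $e$ if $v$ is below quota or $e\succ_v f$ for some $f\in M(v)$.

The edge $e$ *blocks* $M$ if both ends weakly want it and at least one strictly wants it. A matching with no blocking edge is *strongly stable*. It is *man-optimal* if no man is strictly better off in another strongly stable matching.

### Previous results

For ties on both sides and unit quotas, Irving [8] gave an $O(n^4)$ algorithm, and Manlove [13] gave an $O(m^2)$ algorithm for incomplete lists. Irving, Manlove and Scott [9] obtained $O(m^2)$ with quotas, which is the hospitals/residents problem. They also proved NP-completeness when both sides have partial orders.

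Kavitha, Mehlhorn, Michail and Paluch [10] reached $O(nm)$ for unit quotas and extended their method to hospitals/residents. Kunysz [11] obtained $O(nm)$ with arbitrary quotas. To my knowledge, $O(nm)$ has not been improved; see [14] for a recent account.

Farczadi, Georgiou and Könemann [7] gave a polynomial algorithm for strict lists against asymmetric relations. Cseh and Juhos [6] solved ties against asymmetric relations in $O(mn^2+m^2)=O(mn^2)$ time.

### The new result

**Theorem 1.** There is a deterministic algorithm that finds a man-optimal strongly stable matching, or reports that no strongly stable matching exists, in time $m^{1+o(1)}+O(r)$.

| Men | Women | Previous bound | Theorem 1 |
|---|---|---|---|
| ties | posets, acyclic or asymmetric | $O(mn^2)$ [6] | $m^{1+o(1)}+O(r)$, always $O(nm)$ |
| ties | ties | $O(nm)$ [10] | $m^{1+o(1)}$ |
| ties | ties, with quotas | $O(nm)$ [11] | $m^{1+o(1)}$ |

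The bound is within a factor $m^{o(1)}$ of the input size. If every list is a single tie and all quotas are 1, the strongly stable matchings are exactly the perfect matchings. So replacing $m^{o(1)}$ by a polylogarithmic factor would give a near-linear algorithm for bipartite perfect matching.

### Method and credit

The outer algorithm follows [8, 9, 6]: men propose tie by tie, and sets of men that violate Hall's condition move down their lists. The bottleneck is finding up to $m$ such sets in a changing graph.

We find them by minimizing a barrier function of dual variables with the min-ratio cut data structure of van den Brand et al. [3]. This form of descent comes from [3], which builds on [5]. There it detects the first time a flow problem passes a threshold. We need to continue after each violation without restarting, while new vertices arrive.

The new ingredient is a ladder of $O(\log m)$ approximate tests of Hall's condition. Each test runs only on graphs that the previous test has certified. That certificate bounds both the cost of extracting a violating set and the increase of the barrier function when vertices leave.

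We use two published algorithms as black boxes. One is the data structure of [3], stated in Section 5.4. The other is deterministic maximum flow: in a network with $k$ arcs and polynomially bounded integer capacities, an integral maximum flow can be found in $k^{1+o(1)}$ time [4].

Throughout, we assume $m\ge8$.

## 2. A dynamic Hall problem

A *supply graph* $A$ is a bipartite graph of *clients* and *servers*. Each server $s$ has a capacity $\kappa(s)\in\{1,\dots,m\}$ and at least one edge. Clients may be isolated. For a set $X$ of clients with neighbourhood $N(X)$, put

$$
\operatorname{def}(X)=|X|-\kappa(N(X)),\qquad
\operatorname{vol}(X)=\sum_{s\in N(X)}\deg(s).
$$

Thus $\operatorname{vol}(X)$ counts all edges at $N(X)$, including those from clients outside $X$.

By Hall's theorem, all clients can be assigned to adjacent servers within the capacities if and only if $\operatorname{def}(X)\le0$ for every $X$. We then call $A$ *Hall*. A nonempty client set $X$ is *critical* if $\operatorname{def}(Y)<\operatorname{def}(X)$ for every $Y\subsetneq X$. For example, an isolated client forms a critical set.

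A sequence of supply graphs $A_1,A_2,\dots$ is *admissible* if the following hold for all $i<j$.

* **(A1)** Each client and each edge is present during an interval of indices. An edge first appears at the same index as its client.
* **(A2)** If some edge at a server $s$ belongs to both $A_i$ and $A_j$, then $\kappa_{A_j}(s)\le\kappa_{A_i}(s)$.
* **(A3)** If a client $c$ belongs to $A_i$ but not to $A_j$, then no edge of $A_i$ incident to $N_{A_i}(c)$ belongs to $A_j$.

Every subsequence of an admissible sequence is admissible.

The sequence has *size $m$* if it has $O(m)$ graphs, at most $m$ distinct clients, at most $m$ distinct edges, and $O(m)$ changes in total, starting from the empty graph. A change is the insertion or deletion of a vertex or an edge, or the modification of a capacity.

**Theorem 2.** Suppose an admissible sequence of size $m$ is presented online by its changes. There is a deterministic algorithm that, after each $A_i$, either correctly declares $A_i$ Hall or returns a critical set of $A_i$. If the clients of every returned set are absent from all later graphs, its total running time is $m^{1+o(1)}$. The sequence may depend on the algorithm's answers.

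Section 3 derives Theorem 1 from Theorem 2. Sections 4 and 5 prove Theorem 2.

## 3. From strong stability to the Hall problem

### 3.1 The algorithm

In a *state*, each man is either *live*, with one *current* tie, or *exhausted*. Initially every man's first tie is current. *Advancing* a man makes his next tie current, or exhausts him if there is none.

Edges in current ties are *current*. Edges in earlier ties, and all edges of exhausted men, are *passed*. An edge is *offered* if it is current or passed.

A current edge $e$ at a woman $w$ is *eligible* if

1. $e\succ_w f$ for every passed edge $f$ at $w$, and
2. fewer than $q_w$ offered edges $f$ at $w$ satisfy $f\succ_w e$.

An eligible edge $e$ is *bound* if fewer than $q_w$ offered edges $f$ at $w$ satisfy $f\succeq_w e$, counting $e$ itself. Otherwise it is *contested*. Let $\beta_w$ be the number of bound edges at $w$. When $q_w=1$, no edge at $w$ is bound.

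The sets of offered and passed edges only grow. So, while an edge is current, its status can move only forward in the order bound, contested, ineligible.

**Lemma 3.** The following hold at every woman $w$.

(a) $\beta_w<q_w$.

(b) If $e$ is eligible, $f$ is offered and $f\succ_w e$, then $f$ is bound.

(c) Any two contested edges $e,f$ satisfy $e\sim_w f$.

(d) If $e$ is contested, the bound edges are exactly the offered edges $f$ with $f\succ_w e$.

*Proof.* Part (c) follows from (b). If $q_w=1$, no edge is bound and no offered edge is strictly preferred to an eligible edge. This gives (a), (b) and (d).

Otherwise $w$ is a list woman. For (a), apply the definition of "bound" to a worst bound edge, if there is one.

For (b), transitivity shows that $f$ is strictly preferred to every passed edge. In particular, $f$ is current. Every offered $f'\succeq_w f$ satisfies $f'\succ_w e$, so there are fewer than $q_w$ such edges. Hence $f$ is bound.

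For (d), one inclusion is (b). Conversely, if $f$ were bound and $e\succeq_w f$, then $e$ would be bound too. ∎

The *supply graph of a state* is defined as follows. Its clients are the men's current ties that contain no bound edge. Its edges are the contested edges in those ties. Its servers are the women incident to these edges, with capacities $\kappa(w)=q_w-\beta_w\ge1$.

> **Algorithm.**
> 1. While the supply graph is not Hall, find a critical set and advance every man whose current tie belongs to it.
> 2. Assign all clients within the capacities $\kappa$. For every other live man, add one of his bound edges. Call the resulting edge set $M^*$.
> 3. Let $\nu_w$ be the number of offered edges at $w$. If $|M^*|=\sum_w\min(q_w,\nu_w)$, return $M^*$. Otherwise report that no strongly stable matching exists.

### 3.2 Correctness

Call a state *sound* if no strongly stable matching contains a passed edge. The initial state is sound.

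Consider a sound state, a strongly stable matching $M$, and an offered edge $f\notin M$ at a man $u$. Then $u$ weakly wants $f$. He strictly wants it if $f$ is passed, or if $M$ contains no edge of his current tie. We use these observations repeatedly.

**Lemma 4.** In a sound state, let $M$ be strongly stable.

(a) If $e\in M(w)$ is current, then $e$ is eligible, and every offered $f\succ_w e$ belongs to $M$.

(b) $|M(w)|\ge\min(q_w,\nu_w)$ for every woman $w$.

*Proof.* (a) An offered edge $f\succ_w e$ outside $M$ would block. So all such edges lie in $M(w)\setminus\{e\}$, and there are fewer than $q_w$ of them. A passed edge $f$ at $w$ lies outside $M$, and would block unless $e\succ_w f$.

(b) Otherwise $w$ is below quota and has an offered edge outside $M$. That edge blocks. ∎

**Lemma 5.** Advancing the men of a critical set $X$ preserves soundness.

*Proof.* Let $M$ be strongly stable, and let $Z$ be the set of ties in $X$ that contain an edge of $M$. We must show that $Z=\emptyset$.

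These edges of $M$ are eligible by Lemma 4(a). They are contested, because clients contain no bound edges. Let $T\subseteq N(X)$ be the set of women they meet. By Lemmas 3(d) and 4(a), $M$ contains all bound edges at each $w\in T$. So it contains at most $\kappa(w)$ contested edges at $w$, and $|Z|\le\kappa(T)$.

Suppose a client in $X\setminus Z$ has a contested edge $f$ to some $w\in T$. Its man strictly wants $f$, and $w$ weakly wants $f$ by Lemma 3(c). Then $f$ blocks $M$, which is impossible.

Hence $N(X\setminus Z)\subseteq N(X)\setminus T$, and

$$
\operatorname{def}(X\setminus Z)\ge\operatorname{def}(X)-|Z|+\kappa(T)\ge\operatorname{def}(X).
$$

Since $X$ is critical, $Z=\emptyset$. ∎

**Lemma 6.** The algorithm is correct, and a returned matching is man-optimal.

*Proof.* The final state is sound by Lemma 5. The set $M^*$ gives every live man one eligible edge. At a woman $w$ it has at most $q_w-\beta_w$ contested edges and at most $\beta_w$ bound edges. Thus it is a matching, and $|M^*(w)|\le\min(q_w,\nu_w)$.

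If a strongly stable matching $M$ exists, it matches only live men. By Lemma 4(b),

$$
\sum_w\min(q_w,\nu_w)\le|M|\le|M^*|\le\sum_w\min(q_w,\nu_w),
$$

so the test in Step 3 succeeds.

Conversely, suppose the test succeeds. Then $|M^*(w)|=\min(q_w,\nu_w)$ for every $w$. Let $f=uw\notin M^*$. If $f$ is not offered, then $u$ is matched in an earlier tie, and $f$ does not block.

If $f$ is offered, then $|M^*(w)|<\nu_w$, so $|M^*(w)|=q_w$. Therefore $M^*$ contains all bound edges at $w$. By Lemma 3(b), $w$ does not strictly want $f$. If $f$ is current, $u$ does not strictly want it either. If $f$ is passed, $w$ does not even weakly want it, by the first condition of eligibility. So $M^*$ is strongly stable.

Soundness gives man-optimality. ∎

### 3.3 Running time

**Lemma 7.** The supply graphs examined in Step 1 form an admissible sequence of size $m$. All their changes can be generated in $O(m+r)$ time.

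*Proof.* Once a tie is a client, it stays a client until it is passed, and its set of contested edges only shrinks. This gives (A1).

If an edge $e$ at $w$ is contested in two states, then in both states $\beta_w$ counts the offered edges $f\succ_w e$, by Lemma 3(d). This count only grows, which gives (A2).

For (A3), suppose client $c$ is in $A_i$ but not in $A_j$. Let $f$ join $c$ to $w$ in $A_i$, and let $e$ be any edge of $A_i$ at $w$. By Lemma 3(c), $e\sim_w f$. At time $j$ the edge $f$ is passed, so $e$ is not eligible.

The men have at most $m$ ties in total, so there are at most $m$ clients and at most $m$ rounds. Each edge changes status $O(1)$ times. Counters of bound edges at each man and woman turn these status changes into $O(m)$ changes of the supply graph. It remains to maintain the statuses.

*List women.* Number her ties $1,\dots,k$. Let $p$ be the first tie containing a passed edge. Let $t$ be the first tie at which the cumulative number of offered edges reaches $q_w$. Use $k+1$ when there is no such tie. A current edge in tie $j$ is bound exactly when $j<\min(p,t)$, and contested exactly when $j=t<p$.

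Both pointers only decrease. We maintain them by storing the number of offered edges in each tie and the total over the ties before $t$. Each tie changes category at most twice, and we scan it when it does. The total cost is $O(\deg w)$.

*Relation women.* Keep the list of eligible edges and the number of passed edges. For each edge $e$, record whether some offered edge is strictly preferred to it, and the number of passed edges $f$ with $e\succ_w f$. These data decide eligibility in constant time, and updating them uses each listed comparison $O(1)$ times.

When $f$ is offered, remove from the eligible list all edges to which $f$ is strictly preferred. When $f$ is passed, update the counters and scan the eligible list. Each scanned edge $e$ either leaves the list forever or satisfies $e\succ_w f$. In the second case we charge that comparison. The total cost is $O(m+r)$. ∎

**Proof of Theorem 1, given Theorem 2.** The clients of a returned critical set are passed immediately and never return. So Lemma 7 and Theorem 2 implement Step 1 in $m^{1+o(1)}+O(r)$ time. Step 2 is one maximum flow computation, and Step 3 takes $O(m)$ time. Lemma 6 gives correctness. ∎

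## 4. A ladder of approximate Hall tests

Call a supply graph *$\varepsilon$-Hall* if

$$
\operatorname{def}(X)\le\varepsilon\operatorname{vol}(X)\quad\text{for every client set }X.
$$

Such a graph has no isolated client. Conversely, a graph with no isolated client is 1-Hall, since $|X|\le\operatorname{vol}(X)$.

Put $L=\lfloor\log_2m\rfloor+1$. Deficiencies are integers and $\operatorname{vol}(X)\le m<2^L$, so a $2^{-L}$-Hall graph is Hall.

**Proposition 8 (tester).** Let $\varepsilon=2^{-k}$ with $1\le k\le L$. Suppose an admissible sequence of size $m$ is presented online, and every graph in it is $2\varepsilon$-Hall. There is a deterministic algorithm that, after each graph, either

* correctly declares it $\varepsilon$-Hall, or
* returns a nonempty client set $X$ with $\operatorname{def}(X)\ge\frac{\varepsilon}{4}\operatorname{vol}(X)$.

Its total time is $m^{o(1)}\bigl(m+\sum\operatorname{vol}(X)\bigr)$, where the sum is over the returned sets.

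**Proof of Theorem 2, given Proposition 8.** Keep one tester for each $k=1,\dots,L$. A tester reads the changes made since its previous call only when it is called again. It therefore sees a subsequence of the graphs.

Given $A_i$, return an isolated client if there is one. Otherwise call testers $1,2,\dots$ in order until one returns a set. The promise of tester 1 holds because no client is isolated. The promise of each later tester has just been certified by its predecessor. If no tester returns a set, declare $A_i$ Hall.

Suppose the tester with parameter $\varepsilon$ returns $X$. Compute a maximum assignment of $X$ to $N(X)$ by maximum flow, in time $m^{o(1)}\operatorname{vol}(X)$. Let $d$ be the number of unassigned clients of $X$. Let $X^*\subseteq X$ consist of these clients and all clients reachable from them by alternating paths.

By maximality, every server in $N(X^*)$ is filled to capacity, and all its assigned clients lie in $X^*$. So $\operatorname{def}(X^*)=d$.

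Every $Y\subseteq X$ has $\operatorname{def}(Y)\le d$. Equality requires $Y$ to contain all unassigned clients and all clients assigned to $N(Y)$, which forces $Y\supseteq X^*$. Since $d\ge\operatorname{def}(X)>0$, the set $X^*$ is critical. Return it.

Because $A_i$ is $2\varepsilon$-Hall,

$$
\operatorname{vol}(X)\le\frac4\varepsilon\operatorname{def}(X)
\le\frac4\varepsilon\operatorname{def}(X^*)
\le8\operatorname{vol}(X^*).
$$

The clients of $X^*$ are absent from later graphs. By (A3), so are all edges counted by $\operatorname{vol}(X^*)$. Hence $\sum\operatorname{vol}(X^*)\le m$ over the whole run, and $\sum\operatorname{vol}(X)\le8m$. The $L$ testers and all flow computations therefore take $m^{1+o(1)}$ time. ∎

## 5. The tester

We now prove Proposition 8. Fix $\varepsilon$ and put

$$
H=\frac{200L}{\varepsilon}=O(m\log m).
$$

### 5.1 Heights and the potential

The tester keeps a real *height* $y_v$ for every vertex of its current graph. The heights define the following *slacks*.

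| Slack | Value |
|---|---|
| edge $cs$ | $y_s-y_c$ |
| floor of client $c$ | $y_c+2$ |
| floor of server $s$ | $y_s$ |
| ceiling of server $s$ | $H-y_s$ |

We index slacks by $a$ and write $\sigma_a$ for their values. For a vector $\Delta$ on the vertices, define $\partial_a\Delta$ by $\sigma_a(y+\Delta)=\sigma_a(y)+\partial_a\Delta$.

The heights are *feasible* if all slacks are positive. The tester always keeps them feasible. No client is isolated, so all heights lie in $(-2,H)$ and all slacks are less than $2H$.

For $0<x\le2H$, let

$$
\varphi(x)=\frac1{mx}+\ln\frac{2H}{x},\qquad
\psi(x)=-\varphi'(x)=\frac1{mx^2}+\frac1x .
$$

Note that $\varphi(x)\ge1/(mx)>0$ and $\psi(x)\ge1/x$. Also, $\psi(x)\le2/x$ whenever $x\ge1/m$. Write $\psi_a=\psi(\sigma_a)$.

Set $b_c=-1$ for clients and $b_s=\kappa(s)+\frac\varepsilon2\deg(s)$ for servers. The potential is

$$
\Phi(y)=\langle b,y\rangle+\sum_a\varphi(\sigma_a).
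$$

The next lemma is the main use of the promise.

**Lemma 9.** If the graph is $2\varepsilon$-Hall and $y$ is feasible, then every client set $D$ satisfies

$$
\sum_{c\in D}y_c-\sum_{s\in N(D)}\kappa(s)y_s\le400L\operatorname{vol}(D).
$$

*Proof.* For $0\le t\le H$, let $D_t=\{c\in D:y_c>t\}$. Every server in $N(D_t)$ has height greater than $t$. The left side is therefore at most

$$
\int_0^H\bigl(|D_t|-\kappa(N(D_t))\bigr)\,dt
\le\int_0^H2\varepsilon\operatorname{vol}(D_t)\,dt
\le2\varepsilon H\operatorname{vol}(D).
$$

Finally, $2\varepsilon H=400L$. ∎

Taking $D$ to be the set of all clients gives

$$
\Phi\ge\sum_a\varphi(\sigma_a)-400Lm. \tag{1}
$$

### 5.2 Moving to the next graph

The tester starts with the empty graph and $\Phi=0$. It moves from a graph $A$ to the next graph $A'$ in three steps.

1. Let $D$ be the set of clients in $A$ but not in $A'$. Delete $D$, the servers $N_A(D)$, and all edges at those servers. By (A3), none of these edges belongs to $A'$.
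2. Delete all other edges that are not in $A'$, and then all servers with no edge left. Set the capacities of the remaining servers to their values in $A'$. By (A2), no capacity increases.
3. Insert the missing servers of $A'$ at height $1/m$, the new clients at height $-1$, and the new edges.

A server deleted in Step 1 or 2 may be inserted afresh in Step 3. By (A1), every new edge belongs to a new client, so its slack exceeds 1. The heights thus remain feasible.

Over the whole sequence there are at most $m$ insertions of clients and at most $m$ insertions of edges. There are also at most $m$ insertions of servers, because each comes with a new edge. So these steps make $O(m)$ elementary changes in total.

**Lemma 10.** The total increase of $\Phi$ caused by these steps, over the whole sequence, is $O(m\log m)$.

*Proof.* All barrier terms $\varphi(\sigma_a)$ and all server heights are positive. Step 1 therefore increases $\Phi$ by at most

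$$
\sum_{c\in D}y_c-\sum_{s\in N_A(D)}\kappa(s)y_s\le400L\operatorname{vol}_A(D),
$$

by Lemma 9 applied to the old graph $A$. The edges counted by $\operatorname{vol}_A(D)$ never return, so these increases sum to at most $400Lm$.

Step 2 does not increase $\Phi$.

In Step 3, every new slack is at least $1/m$, so its barrier term is $O(\log m)$. The linear term grows by $\kappa(s)/m\le1$ for a new server, by 1 for a new client, and by at most $\varepsilon H/2=100L$ for a new edge. ∎

### 5.3 Balanced heights answer the query

Call feasible heights *balanced* if, for every vector $\Delta$,

$$
\langle\nabla\Phi,\Delta\rangle\ge-\frac12\sum_a\psi_a|\partial_a\Delta|.
$$

Since $\langle\nabla\Phi,\Delta\rangle=\langle b,\Delta\rangle-\sum_a\psi_a\partial_a\Delta$, this says

$$
\langle b,\Delta\rangle\ge
\frac12\sum_{a:\,\partial_a\Delta>0}\psi_a|\partial_a\Delta|
-\frac32\sum_{a:\,\partial_a\Delta<0}\psi_a|\partial_a\Delta|. \tag{2}
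$$

**Lemma 11.** If the heights are balanced and every server has height at most $3H/4$, then the graph is $\varepsilon$-Hall.

*Proof.* Let $X$ be a client set and let $\Delta$ be the indicator vector of $X\cup N(X)$. The only slacks that decrease along $\Delta$ are the ceilings of $N(X)$. Each is at least $H/4$, so it has $\psi_a\le8/H$. By (2),

$$
\frac\varepsilon2\operatorname{vol}(X)-\operatorname{def}(X)
\ge-\frac{12}{H}|N(X)|\ge-\frac\varepsilon2\operatorname{vol}(X).
$$

Hence $\operatorname{def}(X)\le\varepsilon\operatorname{vol}(X)$. ∎

**Lemma 12.** Suppose the heights are balanced, and we are given a server $s_0$ with $y_{s_0}>H/2$. Then we can find a nonempty client set $X$ with $\operatorname{def}(X)\ge\frac\varepsilon4\operatorname{vol}(X)$. This takes $O(\operatorname{vol}(X))$ height queries and $O(\operatorname{vol}(X)\log m)$ further time.

*Proof.* We first show that every edge $e=cs$ satisfies

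$$
\psi_e\sigma_e\le2. \tag{3}
$$

It suffices to prove $\sigma_e\ge1/m$. If $y_c<-1$, then $\sigma_e>1$. Otherwise the floor of $c$ has $\psi$-value at most 2. Applying (2) to $\Delta=-\mathbf 1_{\{c\}}$ gives $1\ge\psi_e/2-3$. So $1/\sigma_e\le\psi_e\le8\le m$.

*Existence.* We use a standard ball-growing argument. For $t\in[H/4,H/2]$, let $K_t$ be the component of $s_0$ in the subgraph induced by the vertices of height greater than $t$. Let $X_t$ and $S_t$ be its clients and servers, and put

$$
V(t)=\sum_{s\in S_t}\deg(s).
$$

Feasibility gives $N(X_t)\subseteq S_t$. No vertex is isolated, so $|K_t|\le2V(t)$.

Every edge $cs$ leaving $K_t$ has $s\in S_t$ and $y_c\le t<y_s$. Let $F(t)$ be the sum of $\psi_e$ over these edges.

Put $t_j=H/4+jH/(4L)$ for $0\le j\le L$. The function $V$ is nonincreasing and $1\le V\le m<2^L$. So some $j<L$ has $V(t_j)\le2V(t_{j+1})$.

Only edges at $S_{t_j}$ contribute to $F$ on $[t_j,t_{j+1}]$, and an edge $e$ contributes on a set of length at most $\sigma_e$. By (3),

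$$
\int_{t_j}^{t_{j+1}}F(t)\,dt\le2V(t_j).
$$

Hence some $t$ in this interval satisfies

$$
F(t)\le\frac{8L}{H}V(t_j)\le\frac{16L}{H}V(t).
$$

Apply (2) to $\Delta=-\mathbf 1_{K_t}$. The slacks that decrease are the edges leaving $K_t$ and the floors of the vertices in $K_t$. Each such floor is at least $H/4$. Thus

$$
|X_t|-\kappa(S_t)-\frac\varepsilon2V(t)
\ge-\frac32\left(F(t)+\frac8H|K_t|\right)
\ge-\frac{48L}{H}V(t)
\ge-\frac\varepsilon4V(t).
$$

So the pair $(X,S)=(X_t,S_t)$ satisfies

$$
N(X)\subseteq S,\qquad |X|-\kappa(S)\ge\frac\varepsilon4\sum_{s\in S}\deg(s). \tag{4}
$$

*Search.* Start with $K=\{s_0\}$. Repeatedly add a highest vertex among the neighbours of $K$ outside $K$. Stop as soon as the clients $X$ and servers $S$ of $K$ satisfy (4).

While $K\subsetneq K_t$, some outside neighbour of $K$ has height greater than $t$, and all such neighbours lie in $K_t$. So the search reaches $K_t$ unless it stops earlier.

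When it stops, $X\ne\emptyset$ by (4). Since $K$ is connected, $S=N(X)$. Thus (4) is the required inequality.

Every edge the search inspects is incident to $S$, and there are $\operatorname{vol}(X)$ such edges. We keep the outside neighbours in a heap. Condition (4) is checked with counters, since its first part says that the heap contains no server. ∎

### 5.4 Keeping the heights balanced

We use the following result.

**Min-ratio cut data structure** ([3, Definition 5.2 and Theorem 5.4]; also restated in [12, Section 2.1]). Consider a connected undirected multigraph $J$ with $O(m)$ vertices and edges. It has edge weights $\lambda_a\in[m^{-O(1)},m^{O(1)}]$ and a polynomially bounded vertex vector $g$ whose entries sum to zero. Put

$$
\mu=\min_{\Delta\text{ nonconstant}}
\frac{\langle g,\Delta\rangle}{\sum_{a=vv'}\lambda_a|\Delta_v-\Delta_{v'}|}\le0.
$$

For some $\alpha=m^{o(1)}$ with $\alpha\ge1$, and any threshold $\rho\in(0,1)$, there is a deterministic data structure with the following properties.

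* It implicitly stores a vertex vector $z$. It supports reading an entry of $z$, inserting or deleting an edge, and transferring an amount of $g$ from one vertex to another.
* After each update it gives numbers $\hat g\le0\le\hat\lambda$ associated with an implicit vertex set $C$. Here $\hat g=g(C)$, the weight of the edges leaving $C$ is at most $\hat\lambda$, and $\hat g/\hat\lambda\le\mu/\alpha$, reading $0/0$ as 0.
* For $0<\eta\le1/\hat\lambda$, the operation $\mathrm{Toggle}(\eta)$ adds $\eta\mathbf 1_C$ to $z$ and reports a set of edges. This set includes every edge $a=vv'$ for which $\lambda_a(z_v-z_{v'})$ has changed by at least $\rho$ since $a$ was inserted or last reported.
* Initialization takes $m^{1+o(1)}$ time. Each operation and each reported edge costs amortized time $m^{o(1)}$. The first $T$ toggles report at most $m^{o(1)}T/\rho$ edges in total.

We take $\alpha$ to be an integer and set $\rho=1/(100\alpha)$.

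**Representation.** The multigraph $J$ contains the vertices of the supply graph and a root $\bot$. It has one edge for each slack. An edge slack joins its client and its server. A floor or ceiling joins its vertex to $\bot$.

To keep the vertex set fixed, allocate $2m$ non-root vertices at the start. An unused vertex has $g$-value zero and is attached to $\bot$ by a single edge of weight 1. Reports about these extra edges are ignored. When replacing edges, we insert before deleting, so $J$ stays connected.

We represent $y_v$ as $z_v-z_\bot$ plus an offset chosen when $v$ is inserted. A height can therefore be read with two operations.

For each slack, store its value $\bar\sigma_a$ at the time it was created or last *refreshed*. Its weight is an $O(\log m)$-bit number satisfying

$$
\psi(\bar\sigma_a)\le\lambda_a\le(1+\rho)\psi(\bar\sigma_a).
$$

Define $g$ on the vertices of the supply graph by the identity

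$$
\langle g,\Delta\rangle=\langle b,\Delta\rangle-\sum_a\lambda_a\partial_a\Delta,
$$

and choose $g_\bot$ so that all entries sum to zero.

Every reported slack is refreshed: we read its value, replace its edge by one with the new weight, and adjust $g$ at its two ends. A refresh takes $O(1)$ operations. So does each elementary change in Section 5.2.

After the refreshes, $\lambda_a|\sigma_a-\bar\sigma_a|\le\rho$ for every slack. Since $\lambda_a\ge1/\bar\sigma_a$,

$$
|\sigma_a-\bar\sigma_a|\le\rho\bar\sigma_a. \tag{5}
$$

We also have

$$
|x-\bar\sigma_a|\le2\rho\bar\sigma_a
\quad\Longrightarrow\quad
|\psi(x)-\lambda_a|\le5\rho\lambda_a. \tag{6}
$$

Indeed, $\psi(x)/\lambda_a$ then lies between $(1+2\rho)^{-2}(1+\rho)^{-1}\ge1-5\rho$ and $(1-2\rho)^{-2}\le1+5\rho$, because $\rho\le1/100$.

> **Balancing.** While $\hat g/\hat\lambda\le-25\rho$, choose a power of two $\eta$ with $\rho/2<\eta\hat\lambda\le\rho$, call $\mathrm{Toggle}(\eta)$, and refresh the reported slacks.

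**Lemma 13.** Each toggle preserves feasibility and decreases $\Phi$ by at least $10\rho^2$. When the loop stops, the heights are balanced.

*Proof.* A toggle moves $y$ to $y+\eta\Delta$, where $\Delta_v=\mathbf 1_C(v)-\mathbf 1_C(\bot)$. The quantity $|\partial_a\Delta|$ is 1 if the edge of $a$ leaves $C$, and 0 otherwise. Consequently,

$$
\langle b,\Delta\rangle-\sum_a\lambda_a\partial_a\Delta=\hat g,
\qquad
\sum_a\lambda_a|\partial_a\Delta|\le\hat\lambda.
$$

A slack that changes does so by $\eta\le\rho/\hat\lambda\le\rho/\lambda_a\le\rho\bar\sigma_a$. By (5), it stays within $2\rho\bar\sigma_a$ of $\bar\sigma_a$ along the whole step. In particular, it stays positive.

By (6), the derivative of $\Phi$ in direction $\Delta$ is at most

$$
\hat g+5\rho\hat\lambda\le-20\rho\hat\lambda
$$

throughout the step. So $\Phi$ decreases by at least $20\rho\eta\hat\lambda\ge10\rho^2$.

When the loop stops, $\mu\ge\alpha\hat g/\hat\lambda>-25\alpha\rho=-1/4$. Take any $\Delta$ on the supply graph, and extend it by zero to the other vertices of $J$. By (5) and (6),

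$$
\langle\nabla\Phi,\Delta\rangle
\ge-\left(\tfrac14+5\rho\right)\sum_a\lambda_a|\partial_a\Delta|
\ge-\frac{1/4+5\rho}{1-5\rho}\sum_a\psi_a|\partial_a\Delta|.
$$

The last fraction is at most $0.3/0.95<1/2$. ∎

### 5.5 Proof of Proposition 8

For each new graph, perform the steps of Section 5.2 and then balance. Maintain the set of servers whose stored ceiling slack $\bar\sigma_a$ is less than $H/3$.

* If this set is empty, (5) shows that every server has height at most $3H/4$. Declare the graph $\varepsilon$-Hall, which is correct by Lemma 11.
* Otherwise, (5) shows that any server in the set has height greater than $H/2$. Return the set found by Lemma 12.

*Number of toggles.* The potential starts at zero, and its total increase is $O(m\log m)$ by Lemma 10. During balancing it is at least $-400Lm$ by (1). By Lemma 13, the number of toggles over the whole sequence is

$$
T=O(m\log m/\rho^2)=m^{1+o(1)}.
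$$

These toggles cause $m^{o(1)}T/\rho=m^{1+o(1)}$ refreshes.

*Size of the numbers.* We always have $\Phi\le O(m\log m)$. During balancing, (1) therefore gives

$$
\frac1{m\sigma_a}\le\varphi(\sigma_a)=O(m\log m).
$$

A graph update leaves surviving slacks unchanged and creates only slacks of size at least $1/m$. So all slacks lie between $\Omega(1/(m^2\log m))$ and $2H$. The weights, their reciprocals and the entries of $g$ are thus polynomially bounded, as the data structure requires.

At a toggle, $\hat\lambda$ is at least the smallest edge weight and at most $4\alpha|\hat g|$. Hence $\eta$ is a power of two whose exponent is $O(\log m)$ in absolute value. All heights can therefore be stored exactly with $O(\log m)$ bits.

*Total time.* Graph updates, toggles and refreshes take $m^{1+o(1)}$ time. Each returned set $X$ costs a further $m^{o(1)}\operatorname{vol}(X)$ by Lemma 12. This proves Proposition 8, and with it Theorems 2 and 1. ∎

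## 6. A by-product for online matching

Bosek, Leniowski, Sankowski and Zych [2] maintain a maximum bipartite matching under one-sided vertex arrivals in total time $O(m\sqrt n)$. See [1] for bounds on the number of reassignments. If only the size is required, Theorem 2 gives almost-linear time.

**Corollary 14.** Suppose clients arrive one at a time with their edges to a fixed set of unit-capacity servers. Let $m$ be a known bound on the numbers of clients and edges. The exact size of a maximum matching can be reported after every arrival, deterministically, in total time $m^{1+o(1)}$.

*Proof.* Maintain a working graph that is Hall between arrivals. Add the new client and query Theorem 2. If it returns a critical set $X$, delete $X\cup N(X)$ and ignore all later edges to the deleted servers. Edges disappear only together with their servers, and a client disappears only once all its servers are deleted. So the sequence is admissible.

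The graph was Hall before the arrival. Hence every set has deficiency at most 1, the set $X$ contains the new client, and $\operatorname{def}(X)=1$. The other clients of $X$ can be matched onto $N(X)$. The remaining graph is Hall, since a set of positive deficiency in it would, together with $X$, have had deficiency at least 2.

After $k$ such deletions, we can therefore match all but $k$ clients. This is optimal, because the deleted clients have neighbours only among the deleted servers and outnumber them by $k$. ∎
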